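\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\eps}{\epsilon}
\newcommand{\nb}{\bar n}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Nil}{\mathcal N}
\newcommand{\Op}{\mathcal O}
\begin{document}
\title{The $O(n)$ Model in the $n\to0$ Limit (self-avoiding walks)\\ and\\ Logarithmic Multiplets of Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the critical $O(n)$ theory in $4-\eps$ dimensions in the limit $n\to0$, where the known logarithmic operators come in pairs. We show that the theory contains Jordan cells of every rank, to all orders in $\eps$. For each $k$ we find leading-twist conformal primaries that form a cell of rank $k+1$, and we derive their two-point functions, which contain the $k$-th power of a logarithm. The same holds at every integer $n\neq-8$.
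\end{abstract}

\section{Introduction}

The $n$-vector model can be continued in $n$. It then describes a gas of lines in which each closed loop has weight $n$. The limit $n\to0$ leaves self-avoiding walks, the model of long polymers in a good solvent \cite{dG}, and $n=-2$ gives loop-erased walks \cite{WF}. The critical theory at $n=0$ is a logarithmic conformal field theory (LCFT), which means that its dilatation operator has Jordan cells \cite{Gur}. A cell of rank $k+1$ gives two-point functions of the form
\begin{equation}\label{intro}
\langle \bar\Op(x)\,\Op(0)\rangle\sim |x|^{-2\Delta}\left(\ln^k|x|+\cdots\right).
\end{equation}
The ranks that occur therefore decide which singularities the theory can have.

Cardy \cite{Cardy} showed that the energy operator and the two-leg operator produce a logarithm as $n\to0$. Movahed, Saadat and Rahimi Tabar \cite{MSR} obtained the corresponding cell, of rank two, from the first-order renormalization group, and studied its two-, three- and four-point functions. The later treatments in general dimension \cite{VJ,HPV} also concern cells of rank two. More is known in two dimensions. There the $O(n)$ model has rank-two cells even at generic $n$ \cite{GZ}, rank three occurs at $c=0$ \cite{He}, and arbitrarily high ranks appear in the scaling limit of the $sl(2|1)$ chain for percolation \cite{GRSV}. These results rest on the Virasoro and Temperley--Lieb algebras. Above two dimensions, large Jordan blocks are known in other theories, such as strongly twisted planar $\mathcal N=4$ Yang--Mills theory \cite{AS}. We know of no earlier demonstration of a rank above two at the Wilson--Fisher fixed point.

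The symmetry at continuous $n$ is described by Deligne's category \cite{BR}, and it forces scaling dimensions of different tensors to coincide at integer $n$ \cite{CLM,AR}. Such coincidences do not fix the rank. One must also know how the dimensions separate as $n$ varies, and that no further operator has the same dimension by accident. Both are questions about large mixing matrices.

In this paper we settle these questions for an infinite family of operators. We show that \emph{for every $k$, the $n=0$ theory in $d=4-\eps$ has primary fields in a Jordan cell of rank exactly $k+1$, to all orders in $\eps$, and that the term $\ln^k|x|$ in Eq.~(\ref{intro}) has a nonzero coefficient.} The fields are symmetric traceless tensors in space, so they are not among the operators that vanish in integer dimensions.

Section 2 describes the scaling fields and the kind of cell that survives higher-order corrections. Section 3 constructs such cells, and Section 4 derives their correlation functions. Three calculations are given in the Appendices.

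\section{Scaling fields in the $O(n)$ model}

We consider the Hamiltonian $\int d^dx\,[\frac12(\nabla\phi)^2+g(\phi\cdot\phi)^2]$ at its fixed point $g^*\propto\eps/(n+8)$. We use four standard facts of perturbation theory.

(a) Composite operators are taken modulo the equation of motion, so the derivatives on each field are symmetric and traceless. Operators with the same four-dimensional dimension mix under the dilatation operator $\D$, which is a power series in $\eps$.

(b) A Feynman graph depends on $n$ only through closed index loops. Thus $\D$ is defined for all $n\ne-8$ on expressions whose indices are carried by fields or by Kronecker symbols, with $\sum_A\delta_{AA}=n$. This is the meaning of the $n\to0$ limit \cite{BR}. The operator $\D$ commutes with every invariant operation on the free indices.

(c) To first order, $\D$ preserves the number of fields. On operators with $p$ fields and $l$ derivatives \cite{KW},
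\begin{equation}\label{oneloop}
\D=l+p\left(1-\frac{\eps}{2}\right)+\frac{\eps}{n+8}H+O(\eps^2),
\end{equation}
where $H$ is a sum over pairs of fields. Let $\partial_+$ be the derivative along a complex null vector, and write $f_m=\partial_+^mf/m!$, so that $(fg)_m=\sum_if_ig_{m-i}$. Then $H$ acts on a pair by
\begin{equation}\label{pair}
\phi_{A,m}\,\phi_{B,m'}\longmapsto\frac{2(\phi_A\phi_B)_{m+m'}+\delta_{AB}(\phi\cdot\phi)_{m+m'}}{m+m'+1}.
\end{equation}

(d) The fixed point is conformally invariant order by order in $\eps$ (see, for example, \cite{BM}).

\medskip
The invariant operations on $r$ indices form the Brauer algebra $B_r(n)$. It is generated by the exchanges $P_{ij}$ and by the operations $K_{ij}$, which contract two indices and replace them by a Kronecker symbol. We write the action on free indices on the right. For example, $H(\phi_A\phi_B)=\phi_A\phi_B(2+K)$ and $K^2=nK$. At $n=0$ this gives
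\begin{equation}\label{old}
\D\,\phi_A\phi_B=\phi_A\phi_B\left(2-\tfrac34\eps+\tfrac18\eps\,K+O(\eps^2)\right),\qquad K^2=0,
\end{equation}
which is the cell of Refs.~\cite{Cardy,MSR}. Its nilpotent part is an operation on indices, and for this reason higher orders cannot destroy it.

To generalize Eq.~(\ref{old}) we replace $K$ by $k$ commuting elements of square zero, and put
\[
R=\mathbb C[\theta_1,\dots,\theta_k]/(\theta_1^2,\dots,\theta_k^2).
\]
Let $R$ act on a finite-dimensional space, and let $A$ be a linear map that commutes with $R$. We say that $A$ has a \emph{$k$-cell} if one of its generalized eigenspaces is of the form $\Op R$, where $\Op\,\theta_1\cdots\theta_k\neq0$ and
\begin{equation}\label{cell}
A\,\Op=\Op\,h,\qquad h=a+\sum_{i=1}^ku_i\theta_i+(\text{products of $\theta$'s}),\qquad u_1\cdots u_k\neq0 .
\end{equation}
Every nonzero ideal of $R$ contains $\theta_1\cdots\theta_k$, so $\Op R$ is a copy of $R$. The nilpotent part $\Nil=h-a$ satisfies
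\begin{equation}\label{power}
\Nil^k=k!\,u_1\cdots u_k\,\theta_1\cdots\theta_k\ne0,\qquad \Nil^{k+1}=0 .
\end{equation}
Hence $\Op,\Op\Nil,\dots,\Op\Nil^k$ span a Jordan cell of rank exactly $k+1$.

\begin{lemma}\label{stab}
Let all maps commute with $R$.

(i) If $A$ has a $k$-cell, so does every map close enough to $A$, and so does every formal series $A+\eps A'+\cdots$.

(ii) Suppose that $A_0$ acts as a number $a_0$ on one of its generalized eigenspaces, with spectral projector $\Pi$, and that $\Pi A_1\Pi$ has a $k$-cell in that space. Then $A_0+\eta A_1$ has a $k$-cell for small $\eta\neq0$.
\end{lemma}

\begin{proof}
(i) Let $\Pi'$ be the spectral projector of the perturbed map for the eigenvalues near $a$. It commutes with $R$ and is close to the unperturbed projector. So it maps $\Op R$ isomorphically onto its own image, which is $\Op'R$ with $\Op'=\Pi'\Op$. The perturbed map sends $\Op'$ to $\Op'h'$, with $h'\in R$ close to $h$. As $h'$ is a number plus a nilpotent element, the eigenvalue does not split, and the $u_i$ stay nonzero. The same steps can be carried out order by order for a series.

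(ii) The same identification of spectral subspaces turns $A_0+\eta A_1$ into $a_0+\eta(\Pi A_1\Pi+O(\eta))$. Now apply (i).
\end{proof}

It is therefore enough to find a $k$-cell at first order in $\eps$.

\section{Jordan cells in the $n\to0$ limit}

The argument is the same for every integer $n\neq-8$, so we keep $n$ general. We split the field into two null components and $\nb=n-2$ transverse ones:
\[
\psi=\frac{\phi_1+i\phi_2}{\sqrt2},\qquad \chi=\frac{\phi_1-i\phi_2}{\sqrt2},\qquad \phi\cdot\phi=2\psi\chi+y\cdot y .
\]
The fields $\psi,\chi,y_a$ have $O(2)$ charges $1,-1,0$. Since $\psi$ and $\chi$ are contractions of $\phi_A$ with fixed vectors, a Jordan cell written in these variables is also a Jordan cell of covariant $O(n)$ tensors. Our operators will consist of a large power of $\psi$ and $r$ transverse fields with derivatives.

\subsection{Tensor structure}

Let $\lambda$ be a Young diagram made of $k$ nested hooks, so that it does not contain the box $(k+1,k+1)$. We require its row lengths $\lambda_i$ and column lengths $\lambda_i'$ to satisfy
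\begin{equation}\label{shape}
\lambda'_i=\lambda_i+\nb-1,\qquad i=1,\dots,k,
\end{equation}
with $\lambda_k$ and all the gaps $\lambda_i-\lambda_{i+1}$ ($i<k$) large. Let $r$ be the number of boxes and $B=B_r(\nb)$.

\begin{lemma}\label{flavor}
There is an idempotent $e\in B$, associated with $\lambda$, such that $eBe=R$. The elements of $R$ are invariant under the reflection of Brauer diagrams. The product $\theta_1\cdots\theta_k$ annihilates every expression in which two free indices are carried by one Kronecker symbol.
\end{lemma}

The proof is in Appendix A. Algebras of this form are known from the representation theory of Brauer algebras \cite{CH,ES}. We give a direct construction because we need the generators $\theta_i$ explicitly.

\subsection{Operators with many fields}

We now expand in the number of fields. Expansions of this type appear in Refs.~\cite{KW,BMR}. To exclude accidental degeneracies, we choose the numbers of derivatives from primes:
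\[
r+1<q_1<\dots<q_r\ \text{ prime},\qquad m_i=q_i-1,\qquad L=\sum_im_i .
\]
Let $\mathcal E_p$ be the space of operators that have four-dimensional dimension $p+L$, charge $p-r$, and $r$ free transverse indices projected with $e$, and that are highest components of symmetric traceless tensors of spin $L$. Both $\D$ and $R$ act on $\mathcal E_p$. A term with $p-j$ fields has $L+j$ derivatives, and its charge requires
\begin{equation}\label{charge}
\#y+2\,\#\chi=r-j .
\end{equation}
Call every factor other than $\psi_0$ an excitation, and let $N$ be their number. Then $j\le r$ and $N\le r+L$. For large $p$ we may therefore set $\psi_0=1$ and regard $\mathcal E_p$ as a fixed finite-dimensional space.

We sort the pairs in $H$ by how many of the two factors are $\psi_0$. This gives
\[
H=(p-j-N)(p-j-N-1)+\W\,(p-j-N)+H_2 .
\]
Here $H_2$ acts on pairs of excitations, and $\W$ acts on one excitation at a time:
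\begin{equation}\label{W}
y_m\mapsto\frac{2(\psi y)_m}{m+1},\qquad
\psi_m\mapsto\frac{2(\psi\psi)_m}{m+1},\qquad
\chi_m\mapsto\frac{4(\psi\chi)_m+(y\cdot y)_m}{m+1}.
\end{equation}
These rules follow from Eq.~(\ref{pair}). They hold for every null direction, and hence for every component of a traceless derivative. The coefficient $\D_1$ of $\eps$ in $\D$ is then given by
\begin{equation}\label{largep}
(n+8)\D_1=p(p-1)-\tfrac12(n+8)p+p\,\V+Z,\qquad \V=\W-2N-2j,
\end{equation}
where $Z$ does not depend on $p$.

By Eq.~(\ref{W}), $\V=\V_0+\V_+$, where $\V_+$ raises $N$ by one and $\V_0$ is diagonal:
\[
\V_0=\sum_{\text{excitations}}\left(\frac{\kappa}{m+1}-2\right)-2j,\qquad
\kappa=\begin{cases}2&\text{for }y_m,\\4&\text{for }\psi_m,\ \chi_m.\end{cases}
\]
Thus $\V$ is triangular. We want its eigenvalue $E=\sum_i(2/q_i-2)$.

\begin{lemma}\label{res}
Suppose that a monomial has at most $L+r$ derivatives, and that its value of $\V_0-E$ is an integer. Then it contains the factors $y_{m_1},\dots,y_{m_r}$.
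\end{lemma}

\begin{proof}
The denominator of $E$ is divisible by every $q_i$. So for each $i$ we can choose a factor whose $m+1$ is divisible by $q_i$. A factor chosen for a set $I$ of indices has $m\ge\sum_{i\in I}m_i$. The excess is at least $q_1-1>r$, unless $I=\{i\}$ and $m=m_i$. The bound on derivatives therefore forces $r$ different factors with $m=m_1,\dots,m_r$. All other factors have $m+1\le r+1<q_1$. It follows that $(\kappa-2)/q_i$, for the $i$-th chosen factor, has no $q_i$ in its denominator. As $q_i$ is odd, $\kappa=2$.
\end{proof}

In $\mathcal E_p$, such a monomial has $j\le0$ by Eq.~(\ref{charge}), and $j\geq0$ because it has at least $L$ derivatives. So it is exactly $y_{m_1}\cdots y_{m_r}$, and all its derivatives are $\partial_+$. A Brauer diagram specifies how the $r$ fields and the $r$ free indices are paired, so these monomials span a copy of $Be$. Operations on the fields act on it by left multiplication, and $R$ acts by right multiplication.

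Since $\V_+$ raises $N$, the generalized eigenspace of $\V$ for $E$ is a true eigenspace, isomorphic to $Be$. In Appendix B we show that the projection of $Z$ on this eigenspace is a number plus
\begin{equation}\label{Aq}
A(q)=\sum_{i>j}\big[\,b(q_i,q_j)P_{ij}+c(q_i,q_j)K_{ij}\,\big].
\end{equation}
With $\sigma=q+q'-1$, the coefficients are
\begin{align}
b(q,q')&=\frac2\sigma+\frac{2}{q^2F}, & F&=1+\frac1q-\frac1{q'}-\frac{2}{q-q'+1},\label{b}\\
c(q,q')&=\frac2\sigma-\frac{2}{\sigma^2F'}, & F'&=1-\frac1q-\frac1{q'}+\frac2\sigma.\label{c}
\end{align}

\subsection{Choice of the derivatives}

It remains to find primes for which $A(q)$ has a $k$-cell on $Be$. Since $A(q)$ is a rational function of $q$, we may first look for such a cell at non-integer $q$.

Divide the labels $1,\dots,r$ into $2k$ consecutive clusters, of sizes
\[
N_i=\lambda_i,\qquad N_{k+i}=\lambda'_i-k,\qquad i=1,\dots,k .
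\]
Put $\tau_\alpha=1$ for $\alpha\le k$ and $\tau_\alpha=-1$ for $\alpha>k$. Choose distinct positive numbers $t_\alpha$ and a number $\beta>0$. Give the first label of cluster $\alpha$ the value $q=Mt_\alpha$, and within the cluster set
\[
q_{i+1}-q_i=1+\frac{4\tau_\alpha}{M\beta t_\alpha^2}.
\]
Let $M\to\infty$. For neighbours in a cluster, $F\sim2\tau_\alpha/(M\beta t_\alpha^2)$. For every other pair $F$ has a nonzero limit, and $F'\to1$ for all pairs. Hence
\begin{equation}\label{limit}
M A(q)\longrightarrow \mathbf h+\beta\,C,
\end{equation}
where
\begin{equation}\label{h}
\mathbf h=\sum_{i>j}\frac{2(P_{ij}+K_{ij})}{t_{\alpha(i)}+t_{\alpha(j)}},\qquad
C=\sum_\alpha\tau_\alpha\sum_{i,\,i+1\in\alpha}P_{i,i+1},
\end{equation}
and $\alpha(i)$ is the cluster of $i$. The operators $\mathbf h$ and $C$ commute. Permutations act unitarily in a suitable inner product, so $C$ is diagonalizable. Its largest eigenvalue $r-2k$ is attained exactly on the subspace $(Be)^{\rm cl}$ that is symmetric in each of the first $k$ clusters and antisymmetric in each of the others.

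\begin{lemma}\label{cluster}
The diagram $\lambda$ and the numbers $t_\alpha$ can be chosen so that $\mathbf h$ has a $k$-cell on $(Be)^{\rm cl}$.
\end{lemma}

The proof is in Appendix C. For large $\beta$ this cell is also a $k$-cell of $\mathbf h+\beta C$ on $Be$, because the eigenvalues in the other eigenspaces of $C$ move away from it. By Eq.~(\ref{limit}) and Lemma \ref{stab}, the set $\mathcal G$ of $q\in\mathbb C^r$ for which $A(q)$ has a $k$-cell is nonempty and open.

The conditions that define a $k$-cell are polynomial equations and non-vanishing conditions on $(q,\Op,h)$. By Chevalley's theorem their projection $\mathcal G$ is a constructible set. A constructible set with nonempty interior contains the complement of the zeros of some nonzero polynomial. No nonzero polynomial vanishes on all increasing $r$-tuples of primes above $r+1$. Therefore $\mathcal G$ contains such a tuple, and we fix one.

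Now Lemma \ref{stab}(ii), with $\eta=1/p$, gives a $k$-cell of $\D_1$ on $\mathcal E_p$ for all large $p$. Lemma \ref{stab}(i) extends it to all orders in $\eps$.

Finally, the cell is primary. A special conformal generator maps it to operators of the same charge with $p-j$ fields and $L+j-1$ derivatives, and it lowers the eigenvalue of $\D$ by exactly one. Lemma \ref{res} applies to those operators, whatever their spin. The eigenvalue $E$ would require both $j\le0$ and $j\ge1$, so it does not occur. For large $p$ the required eigenvalue of $\D$ is thus absent already at order $\eps$, and the image is zero. We have proved the following.

\begin{theorem}
Let $n\ne-8$ be an integer, for example $n=0$, and let $k\ge1$. There are primes $q_1<\dots<q_r$ such that, for every large $p$, the critical $O(n)$ theory in $d=4-\eps$ has a primary field $\Op$ with the following properties. It has spin $L=\sum_i(q_i-1)$, and at $\eps=0$ it consists of $p$ fields and $L$ derivatives. To all orders in $\eps$,
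\begin{equation}\label{main}
\D\,\Op=\Op\Big(\Delta+\sum_{i=1}^ku_i\theta_i+\text{\rm products of $\theta$'s}\Big),\qquad \Op\,\theta_1\cdots\theta_k\neq0,
\end{equation}
where each $u_i$ has a nonzero term of order $\eps$, and
\[
\Delta=L+p\Big(1-\frac\eps2\Big)+\frac{\eps}{n+8}\Big[p^2-p\Big(2r+1-\sum_i\frac2{q_i}\Big)+O(p^0)\Big]+O(\eps^2).
\]
In particular, $\Op$ generates a Jordan cell of rank exactly $k+1$.
\end{theorem}

\section{Correlation functions}

Write the bracket in Eq.~(\ref{main}) as $h=\Delta+\Nil$. Let $\bar\Op$ be the conjugate field, with $\psi$ and $\chi$ exchanged, and contract the space indices with null vectors $z$ and $z'$. The transverse index structure of the two-point function lies in $eBe=R$. This algebra is commutative and invariant under reflection, so the conformal Ward identities are solved as for an ordinary primary, with $h$ in place of the dimension (compare \cite{HPV}):
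\[
\langle\bar\Op(x,z')\,\Op(0,z)\rangle=G\,\frac{(z'Iz)^L}{|x|^{2h}},\qquad I_{\mu\nu}=\delta_{\mu\nu}-\frac{2x_\mu x_\nu}{x^2}.
\]
Here $G$ is a series in $\eps$ with coefficients in $R$.

We must check that the amplitude $G$ does not cancel the logarithms. Let $\Op^{\rm top}$ be the operator $\Op$ at $\eps=0$, with all terms omitted in which a Kronecker symbol carries two free indices. It is nonzero, by Lemma \ref{flavor} and $\Op\,\theta_1\cdots\theta_k\ne0$. By Eq.~(\ref{charge}) it contains only fields $\psi_m$ and uncontracted fields $y_{m,a}$. On such operators the free-field norm is positive and $H$ is real and symmetric \cite{KW}, so $\Delta$ is real at first order and $\Op$ can be chosen real. Up to a nonzero factor, the norm of $\Op^{\rm top}$ is the part of $G$ that contains neither $\eps$ nor $\theta$. Hence $G$ is invertible, and replacing $\Op$ by $\Op\,G^{-1/2}$ sets $G=1$.

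The members $\Op_i=\Op\Nil^i$ of the cell therefore have the two-point functions
\begin{equation}\label{twopt}
\langle\bar\Op_i(x,z')\,\Op_j(0,z)\rangle=\frac{(z'Iz)^L}{|x|^{2\Delta}}\sum_{l=0}^{k-i-j}\frac{(-2\ln|x|)^l}{l!}\,\Nil^{\,i+j+l}.
\end{equation}
They vanish for $i+j>k$, just as the two-point function of the energy operator vanishes at $n=0$. For $i=j=0$, Eq.~(\ref{power}) gives the leading term
\begin{equation}\label{lead}
(-2)^k\,u_1\cdots u_k\;\theta_1\cdots\theta_k\;\frac{(z'Iz)^L}{|x|^{2\Delta}}\,\ln^k|x| ,
\end{equation}
whose coefficient is nonzero and of order $\eps^k$.

For polymers, $\Op$ is a source of $p$ walks with a prescribed dependence on their directions. In every diagram of $\theta_1\cdots\theta_k$, at least $k$ pairs of indices at each point are joined to each other instead of to the other point (Appendix A). So Eq.~(\ref{lead}) generalizes the term $\delta_{AB}\delta_{CD}\ln|x|$ of Refs.~\cite{Cardy,MSR}, in which one pair is joined at each point.

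The same structure governs the three-, four- and higher-point functions of $\bar\Op$ and $\Op$ with energy operators $\phi^2$, whose dimension we call $\Delta_{\phi^2}$. With $l$ insertions of $\phi^2$, such a function takes values in $R$, and a dilatation by $\rho$ multiplies it by $\rho^{-2h-l\Delta_{\phi^2}}$. It is thus a power of $\rho$ times a polynomial in $\ln\rho$ of degree at most $k$. The degree is exactly $k$ wherever the $\theta$-independent part of the function is nonzero.

\section{Summary}

We have shown that the logarithmic structure of self-avoiding walks in $4-\eps$ dimensions is not limited to pairs of operators. For every $k$ there are infinitely many primary fields of leading twist in Jordan cells of rank $k+1$, with the two-point functions (\ref{twopt}). The cells are protected by the algebra of $O(n)$ indices, so they persist to all orders in $\eps$. The result also covers loop-erased walks and the loop models at other integers $n\neq-8$. For positive $n$, these tensors vanish when the indices take only $n$ values, so there is no conflict with unitarity.

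The result has two limitations. First, it is a statement about the $\eps$-expansion. If the $u_i$ continue analytically in $d$, they can vanish only at isolated dimensions, but we have not proved that the rank is unchanged at $d=3$. Second, our operators are very heavy, and the proof gives no explicit values for the primes or for $p$. Finding the lightest cell of rank three remains open.

\section*{Appendix A}

Here we prove Lemma \ref{flavor}. We replace $\nb$ by $\nb+s$ and work with power series in $s$, while keeping $\lambda$ fixed. We use the following facts for generic $s$ \cite{Naz}. The Brauer algebra is semisimple. The elements
\[
J_j=\tfrac12(\nb+s-1)+\sum_{i<j}(P_{ij}-K_{ij})
\]
commute, and $J_j$ commutes with $B_{j-1}$. Adding an index to a traceless tensor of shape $\mu$ gives, once each, all shapes $\mu'$ obtained by adding or removing one box. On $\mu'$ the new element $J_j$ has the eigenvalue
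\[
w=\pm\left(\gamma+\tfrac12(\nb+s-1)\right),
\]
where $\gamma$ is the column minus the row of that box, and the sign is $+$ for addition. The dimensions satisfy
\begin{equation}\label{ratio}
\frac{\dim\mu'}{\dim\mu}=(2w+1)\prod_{w'\ne w}\frac{w+w'}{w-w'},
\end{equation}
where $w'$ runs over the eigenvalues of the other choices. The sums $\sum_jJ_j^{2l+1}$ are central.

\medskip\noindent\emph{The first $r-k$ indices.} Let $\nu$ be $\lambda$ with the last box of each of its first $k$ columns removed. We claim that the projector on traceless tensors of shape $\nu$ is regular at $s=0$.

To a diagram $\mu$ attach the decreasing list $\xi_i=\mu_i-i+\nb/2$, cut off at a large value of $i$. At $s=0$, and up to a constant, $\sum_jJ_j^{2l+1}$ has the eigenvalue $\sum_if_l(\xi_i)$. Here $f_l$ is the even polynomial of degree $2l+2$ with $f_l(\xi+1)-f_l(\xi)=(\xi+\frac12)^{2l+1}$. So these eigenvalues determine the numbers $|\xi_i|$ with multiplicity.

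By Eq.~(\ref{shape}), the list of $\nu$ consists of $\xi_1,\dots,\xi_k$ and all of $\nb/2-1,\nb/2-2,\dots$ except $1-\xi_1,\dots,1-\xi_k$. Every positive entry is therefore accompanied by its negative. Any other list with the same absolute values arises by making negative entries positive, and belongs to a diagram with more boxes. Such a diagram does not occur with $r-k$ indices. So the central projector on $\nu$ is a polynomial in central elements with coefficients regular at $s=0$. We multiply it by one of Young's orthogonal idempotents for $\nu$, and call the product $e_\nu$.

\medskip\noindent\emph{The last $k$ indices.} Put $a_i=\lambda_i-i+\frac12(\nb+s-1)$. When the index $r-k+i$ is added, the choices at the two ends of the $i$-th hook have these eigenvalues:
\[
\begin{array}{l|cc}
&\text{add a box}&\text{remove a box}\\ \hline
\text{row }i& a_i+1&-a_i\\
\text{column }i&-a_i+s&a_i-1-s
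\end{array}
\]
All other choices have eigenvalues near $\pm a_l$ with $l\ne i$, or equal to $\frac12(\nb+s-1)$. These are far from $\pm a_i$. Hence the projector on the two eigenvalues $-a_i$ and $-a_i+s$ together is regular at $s=0$. Let $e$ be the product of $e_\nu$ and these $k$ projectors.

For generic $s$ we have $e=\sum_Se_S$, summed over the subsets $S$ of $\{1,\dots,k\}$. Here $e_S$ projects on one tensor of shape $\lambda_S$, which is $\lambda$ without the last boxes of row $i$ and column $i$ for all $i\in S$. These shapes are distinct. So $eBe$ is commutative of dimension $2^k$, and this remains true at $s=0$ because $e$ is regular there. Define
\begin{equation}\label{theta}
\theta_i=(J_{r-k+i}+a_i)\,e=s\sum_{S\not\ni i}e_S .
\end{equation}
Then $\theta_i^2=s\theta_i$ and $\theta_1\cdots\theta_k=s^ke_\emptyset$.

Take the trace of this product over its last $k$ indices. The result is $s^k(\dim\lambda/\dim\nu)\,e_\nu$. By Eq.~(\ref{ratio}) and the table, each of the $k$ steps from $\nu$ to $\lambda$ contributes one simple pole in $s$ and no zero. So the trace is nonzero at $s=0$, and hence $\theta_1\cdots\theta_k\ne0$ there. The $2^k$ monomials in the $\theta_i$ are then independent, and $eBe=R$.

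All the factors of $e$ and $\theta_i$ commute and are invariant under reflection. The last claim of the lemma holds because $e_\emptyset$ is traceless. Finally, at $s=0$ the product $\theta_1\cdots\theta_k$ also equals the limit of $\prod_i(\theta_i-se)=(-s)^ke_{\{1,\dots,k\}}$. Its diagrams therefore have at most $r-2k$ through-lines, as stated in Section 4.

\section*{Appendix B}

Here we derive Eqs.~(\ref{Aq})--(\ref{c}). In the sector $j=0$ we have $Z=N(N+1)-\W N+H_2$. Write $Z=Z_-+Z_0+Z_+$, where the subscript is the change in $N$. The right eigenvectors of $\V$ have corrections only at larger $N$, and the left eigenvectors only at smaller $N$. The projection of $Z$ is therefore exactly the part of
\begin{equation}\label{second}
Z_0+Z_-(E-\V_0)^{-1}\V_++\V_+(E-\V_0)^{-1}Z_-
\end{equation}
that starts and ends in the monomials $y_{m_1}\cdots y_{m_r}$. The denominators are nonzero by Lemma \ref{res}. Below, $q=m+1$ and $q'=m'+1$.

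\medskip\noindent\emph{First term.} The part $N(N+1)-\W N$ contributes the number $r(r+1)-2r\sum_i1/q_i$. By Eq.~(\ref{pair}), $H_2$ contributes $(2/\sigma)(1+P+K)$ for each pair $y_my_{m'}$.

\medskip\noindent\emph{Second term.} The operator $\V_+$ sends $y_m$ to $(2/q)\,\psi_{m-m'}y_{m'}$, summed over $0\le m'<m$. The denominator is
\[
\Big(\frac2q-2\Big)-\Big(\frac4{q-q'+1}-2\Big)-\Big(\frac2{q'}-2\Big)=2F .
\]
To restore the original numbers of derivatives, $Z_-$ must join $\psi_{m-m'}$ with a factor $y_{m'}$, and it does so with amplitude $2/q$. If it uses the factor just created, we obtain the number $2/(q^2F)$. If $m'$ is one of the $m_j$, it can also use the factor that was already present. This exchanges two indices and gives $2P/(q^2F)$.

\medskip\noindent\emph{Third term.} The operator $Z_-$ sends $y_{m,a}y_{m',b}$ to $(2/\sigma)\,\delta_{ab}\,\chi_{m+m'}$. The denominator is
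\[
\Big(\frac2q-2\Big)+\Big(\frac2{q'}-2\Big)-\Big(\frac4\sigma-2\Big)=-2F' .
\]
Then $\V_+$ sends $\chi_{m+m'}$ to $(2/\sigma)\,y_m\cdot y_{m'}$. The result is $-2K/(\sigma^2F')$.

\medskip
The sum of the three terms gives Eqs.~(\ref{b}) and (\ref{c}).

There are two simple checks. A factor $y_0$ is produced by an $O(n)$ rotation of $\psi_0$, so it must not interact. Indeed, at $q'=1$ we have $\sigma=q$ and $F'=-F=1/q$, so that $b=c=0$. Next, consider $\psi_0^{p-3}\det(\psi_m,y_{m,a},y_{m,b})_{m=0,1,2}$. By Eq.~(\ref{pair}) it has the exact eigenvalue $H=(p-3)(p-\frac13)$. Our formulas with $(q_1,q_2)=(2,3)$, $P=-1$ and $K=0$ give $p(p-1)-\frac73p+1$, which is the same.

\section*{Appendix C}

Here we prove Lemma \ref{cluster}. We again replace $\nb$ by $\nb+s$. Let $\mathcal M_S$ be the space of expressions in $r$ fields whose free indices form a traceless tensor of shape $\lambda_S$, the remaining fields being contracted in pairs. This is the standard module of the Brauer algebra. Its dimension does not depend on $s$, and $\mathbf h$ acts on it by a matrix polynomial in $s$.

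For generic $s$ we have $Be=\bigoplus_S\mathcal M_S$. So for all small $s$, the characteristic polynomial of $\mathbf h$ on $(Be)^{\rm cl}$ is the product of those on the spaces $\mathcal M_S^{\rm cl}$. The space $\mathcal M_\emptyset^{\rm cl}$ is one-dimensional (see Step 2), and the eigenvalue $a$ of $\mathbf h$ on it does not depend on $s$.

\medskip\noindent\emph{Step 1: a criterion.} Suppose that at $s=0$ the eigenvalue $a$ has algebraic multiplicity at most one on each $\mathcal M_S^{\rm cl}$. Then its generalized eigenspace $U\subset(Be)^{\rm cl}$ has dimension at most $2^k$.

Let $\pi$ be the homomorphism from $B$ to the group algebra of permutations that sets all $K_{ij}$ to zero. Then $\pi(Be)=\mathcal M_\emptyset$ is an irreducible representation of the permutations, and there is a $v\in U$ with $\pi(v)\ne0$. Choose a combination $g$ of permutations with $g\pi(v)=\pi(e)$. Since $\pi(\theta_i)=0$, the element $egv\in R$ has constant term one and is invertible. Hence $v\,\theta_1\cdots\theta_k\ne0$. So $vR$ has dimension $2^k$, and $U=vR$.

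The relation $\mathbf hv=vh$ extends to small $s$ by continuity of the spectral projector. By Eq.~(\ref{theta}), the eigenvalue $a_S(s)$ on $\mathcal M_S^{\rm cl}$ is obtained from $h$ by setting $\theta_i=0$ for $i\in S$ and $\theta_i=s$ otherwise. Therefore
\begin{equation}\label{slope}
a-a_{\{i\}}(s)=u_i\,s+O(s^2).
\end{equation}
It remains to verify the bound on multiplicities and to show that these slopes are nonzero.

\medskip\noindent\emph{Step 2: highest-weight modules.} Elements of $\mathcal M_S^{\rm cl}$ are polynomials in $2k$ vectors $Y_\alpha$, of degree $N_\alpha$ in $Y_\alpha$. The vectors commute for $\alpha\le k$ and anticommute for $\alpha>k$. If we allow all degrees, we obtain a module of the Lie superalgebra of invariant quadratic operators \cite{Howe}. This algebra is spanned by Cartan elements and by pairs of root vectors $f_\gamma,e_\gamma$:
\[
\begin{array}{c|c|c|c}
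&f_\gamma&e_\gamma&\text{bracket, up to sign}\\ \hline
\alpha<\alpha'&Y_{\alpha'}\cdot\partial_\alpha&Y_\alpha\cdot\partial_{\alpha'}&X_\alpha-X_{\alpha'}\\
\alpha<\alpha'&Y_\alpha\cdot Y_{\alpha'}&\partial_\alpha\cdot\partial_{\alpha'}&X_\alpha+X_{\alpha'}+\nb+s\\
\alpha=\alpha'\le k&\frac12Y_\alpha\cdot Y_\alpha&\partial_\alpha\cdot\partial_\alpha&2X_\alpha+\nb+s
\end{array}
\]
Here $X_\alpha$ is $\tau_\alpha$ times the degree in $Y_\alpha$. Up to signs and functions of the degrees, the sum of the $P_{ij}$ between two clusters is the product $f_\gamma e_\gamma$ of the first line. The sums of the $K_{ij}$ are the products of the other two lines. Hence
\begin{equation}\label{fe}
\mathbf h=a+\sum_\gamma w_\gamma f_\gamma e_\gamma,\qquad w_\gamma=\pm\frac{2}{t_\alpha+t_{\alpha'}} .
\end{equation}
The signs will not matter.

The expressions with no contractions form the irreducible $gl(k|k)$ module of shape $\lambda_S$. Its highest vector has degrees $(\lambda_S)_i$ and $(\lambda_S)_i'-k$, for $i\le k$ \cite{SBR}. This vector is annihilated by all the $e_\gamma$, and it generates the whole module under the $f_\gamma$. So $\mathcal M_S^{\rm cl}$ is a quotient of a weight space of a Verma module. That weight space has a finite basis, consisting of the ordered monomials in the $f_\gamma$ with the same degrees as
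\[
f_S=\prod_{i\in S}Y_i\cdot Y_{k+i}.
\]
For $S=\emptyset$ it is just the highest vector, which identifies the constant in Eq.~(\ref{fe}). It suffices to study Eq.~(\ref{fe}) on these weight spaces.

\medskip\noindent\emph{Step 3: long hooks.} Put $\lambda_i=\Lambda\zeta_i$, with integers $\zeta_1>\dots>\zeta_k>0$, and define $\zeta_{k+i}=-\zeta_i$. By Eq.~(\ref{shape}), the highest weight is $X_\alpha=\Lambda\zeta_\alpha+O(1)$. The basis of monomials does not depend on $\Lambda$.

Commuting $e_\gamma$ through a monomial produces at most one Cartan element. If this happens at the first commutator, with a factor $f_\gamma$, then $f_\gamma e_\gamma$ reproduces the monomial up to shorter ones. Otherwise at least two factors are used up, and the result is shorter. Therefore
\[
\mathbf h-a=\Lambda T+sT'+T_0,
\]
where the three matrices are independent of $\Lambda$ and $s$, and $T$ and $T'$ are triangular with respect to the length of monomials.

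Consider a monomial that contains the root vector of the first line $n^-_{\alpha\alpha'}$ times, and that of the second or third line $n^+_{\alpha\alpha'}$ times. Its diagonal entry in $T$ is
\begin{equation}\label{diag}
\sum_{\alpha\le\alpha'}\frac{2}{t_\alpha+t_{\alpha'}}\Big[\pm n^-_{\alpha\alpha'}(\zeta_\alpha-\zeta_{\alpha'})\pm n^+_{\alpha\alpha'}(\zeta_\alpha+\zeta_{\alpha'})\Big].
\end{equation}
The functions $1/(t_\alpha+t_{\alpha'})$ are linearly independent. So Eq.~(\ref{diag}) vanishes identically in $(t,\zeta)$ only if every bracket does. For $(\alpha,\alpha')=(i,k+i)$ this forces $n^-=0$. For every other pair it forces $n^-=n^+=0$. The only such monomial with the required degrees is $f_S$.

There are finitely many monomials, so we can fix $t$ and $\zeta$ such that all the other diagonal entries are nonzero, for every $S$. Then zero is a simple eigenvalue of $T$. For large $\Lambda$, exactly one eigenvalue of $\mathbf h-a$ is $o(\Lambda)$. This proves the bound on multiplicities.

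By Step 1, this eigenvalue is $a_S(s)-a$. As $\Lambda\to\infty$, its derivative in $s$ tends to the matrix element of $T'$ between the left and right null vectors of $T$. Both matrices are triangular in the same order, so this element is the diagonal entry of $T'$ on $f_S$. Taking $S=\{i\}$ and using Eq.~(\ref{slope}), we find
\[
|u_i|\longrightarrow\frac{2}{t_i+t_{k+i}}\neq0 .
\]
Thus $\mathbf h$ has a $k$-cell for all large $\Lambda$, which proves Lemma \ref{cluster}.

\end{document}
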